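# The pole line of the $ZZ'$ kinetic mixing beyond kinetic equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dark matter coupled to the Standard Model through the kinetic mixing $\delta$ of an extra $U(1)$ is confined by present data to the neighbourhood of the pole $M_{Z_D}\simeq 2m_{DM}$. Close to this line, relic densities are computed either numerically or by assuming a Maxwellian momentum distribution. We treat the momentum-dependent Boltzmann equation analytically for weak couplings and small detuning $\epsilon=M_{Z_D}^2/4m_{DM}^2-1>0$. Annihilation carves the distribution into a flat plateau that extends to $p/T\simeq20$. At fixed widths the relic density scales as $\epsilon\ln(1/\epsilon)$, rather than as the $\epsilon^{1/2}$ or $\epsilon^{4/5}$ found with Maxwellian distributions. We prove two-sided bounds establishing this law when self-scattering is negligible. The observed abundance fixes the area under the resonance, $\int\sigma v\,dv\simeq4\times10^{-26}\,{\rm cm^3/s}$. This gives lower limits on $\delta$, on the dark gauge coupling and on the direct detection cross section. In this regime, gamma-ray data exclude the centre of the line, $\epsilon<10^{-6}$, for masses between 10 and 70 GeV.

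## I. Introduction

An additional abelian gauge group $U_D(1)$ is a common ingredient of unified and string models. Its boson $Z_D$ can mix kinetically with hypercharge [1], and so connects the Standard Model (SM) to a dark matter candidate $\psi_0$ with no SM charge. Mambrini [2] confronted this model with precision data, the relic density, and direct and indirect searches. Apart from a light window, he found that only points on the pole line $M_{Z_D}=2m_{\psi_0}$ survive. That scan used a dark coupling $g_D=3$ and assumed kinetic equilibrium.

Since then LZ [3] has strengthened the direct limits by more than three orders of magnitude. Recent scans [4,5] find that the resonance remains viable at small couplings, where the scattering signal can fall below the neutrino background [6]. The open question is therefore what happens on the line itself, and how small the couplings can be there.

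The answer depends on the momentum distribution of $\psi_0$. The standard calculation [7] takes it to be Maxwellian at the plasma temperature. Near a narrow pole, annihilation continues long after chemical decoupling [8], when kinetic equilibrium has been lost [9]. The closest earlier analysis is that of Bélanger *et al.* [10]. They keep a Maxwellian with its own temperature, include the heating caused by annihilation, and derive indirect limits on the detuning. The full phase-space equation has been solved numerically for particular parameters [5,11,12]. We know of no analytic solution near the pole.

Our objective is to supply one and to use it to bound the surviving region from below. After recalling the model, we collect the constraints. We then follow the distribution through its early and late regimes, obtain the relic density, and draw the consequences for the couplings.

## II. The model

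We add to the SM

$$
\mathcal L=-\tfrac14X_{\mu\nu}X^{\mu\nu}-\tfrac\delta2B_{\mu\nu}X^{\mu\nu}+\tfrac12M^2X_\mu X^\mu+\bar\psi_0\left(i\gamma^\mu\partial_\mu+g_D\gamma^\mu X_\mu-m\right)\psi_0 ,
\tag{1}
$$

where $\psi_0$ is a Dirac fermion with no particle–antiparticle asymmetry. We work at leading order in $\delta$, with $10\ {\rm GeV}\lesssim m\lesssim1$ TeV, and define

$$
\epsilon=\frac{M^2}{4m^2}-1,\qquad \Delta=M-2m\simeq m\epsilon .
$$

We take $0<\epsilon\lesssim10^{-3}$. The other side of the pole, where the cross section is largest at rest, is already strongly constrained [4,9].

The usual diagonalization [13] gives the invisible and visible widths

$$
\Gamma_D=\frac{g_D^2\,m\sqrt\epsilon}{4\pi},\qquad
\Gamma_{SM}=\frac{\alpha c_W^2\delta^2}{3}RM,\qquad
R=\frac12\sum_{\rm Weyl}N_c\left[\frac{c_W^2M_Z^2Q-M^2q_Y}{c_W^2(M_Z^2-M^2)}\right]^2 .
\tag{2}
$$

Here $R\simeq20/3$ well below the $Z$ mass, and $R\simeq8.7$ well above it once the bosonic channels are added. The expression for $R$ does not apply within a $Z$ width of $M_Z$. We write

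$$
\Gamma=\Gamma_D+\Gamma_{SM},\qquad B=\Gamma_D/\Gamma,\qquad \Gamma_{\rm eff}=\Gamma_D\Gamma_{SM}/\Gamma .
$$

A pair with relative velocity $v$ has momentum $k=mv/2$ in its centre-of-mass frame. For $\Gamma\ll\Delta$ the Breit–Wigner cross section is $\sigma=(3\pi^2\Gamma_{\rm eff}/2k^2)\,\delta_{\rm Dirac}(k^2/m-\Delta)$. Equivalently,

$$
\sigma v=I\,\delta_{\rm Dirac}(v-2\sqrt\epsilon),\qquad
I\equiv\int\sigma v\,dv=\frac{3\pi^2\,\Gamma_{\rm eff}}{m^3\epsilon}.
\tag{3}
$$

## III. Constraints

### A. Electroweak constraints

Precision data give $\delta\lesssim0.03$ for $10<M<200$ GeV [14]. These limits and collider searches bound $\delta$ from above. They do not affect the lower limits derived here.

### B. Relic density

We require $\Omega h^2=0.12$ [15], in a radiation-dominated universe with $H=1.66\sqrt{g_*}\,T^2/M_{Pl}$. We hold $g_*$ fixed for now and set $x=m/T$ and $\mathbf y=\mathbf p/T$.

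By Eq. (3), a non-relativistic particle annihilates only with partners at a distance $|\mathbf p-\mathbf p'|=2m\sqrt\epsilon$ in momentum space. In the comoving variable $\mathbf y$ this distance is

$$
r=2\sqrt\epsilon\,x ,
$$

which grows with the expansion. Let $\mathcal M_rf$ be the average of the isotropic distribution $f$ over the sphere of radius $r$ centred on $\mathbf y$. The loss rate $2\int\frac{d^3p'}{(2\pi)^3}\,\sigma v\,f(p')$ then equals $\kappa\,\mathcal M_rf$, with $\kappa=4m^3\epsilon I/\pi^2=12\,\Gamma_{\rm eff}$. The Boltzmann equation is

$$
\partial_tf=-\kappa\left[f\,\mathcal M_rf-f_{eq}\,\mathcal M_rf_{eq}\right]+C_{\rm self}+C_{\rm plasma},
\tag{4}
$$

where $f_{eq}=e^{-E/T}$. Since $t=1/2H$, we have

$$
\kappa t=\Lambda r^2,\qquad \Lambda=\frac{mM_{Pl}I}{2\pi^2\times1.66\sqrt{g_*}} .
\tag{5}
$$

We call the relic thermal if $\kappa t\gtrsim1$ at $T=m$, that is, if $4\epsilon\Lambda\gtrsim1$.

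The term $C_{\rm self}$ describes $\psi_0\bar\psi_0\to Z_D\to\psi_0\bar\psi_0$, which occurs $B/(1-B)$ times as often as annihilation. It is much less effective than this ratio suggests. A pair with midpoint $\mathbf c$ and separation $r\mathbf n$ has weight

$$
f(\mathbf c+r\mathbf n/2)\,f(\mathbf c-r\mathbf n/2)=f^2\left[1+\tfrac14r^2n_in_j\partial_i\partial_j\ln f+\dots\right],
$$

and the collision only randomizes $\mathbf n$. Gain minus loss therefore starts with the traceless part of the $r^2$ term, evaluated at $\mathbf c=\mathbf y+r\mathbf n/2$. This survives the average over $\mathbf n$ only after two further powers of $r$. Hence

$$
C_{\rm self}=O\!\left(\frac{B}{1-B}\,\kappa f^2r^4\right)
\tag{6}
$$

when $f$ varies on scales of order one in $y$. Unless $B$ is very close to one, self-scattering does not maintain a Maxwellian.

### C. Direct detection

At small momentum transfer, $Z$ and $Z_D$ exchange add up to a contact coupling $G$ to the electric current. With $\mu_p$ the reduced mass,

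$$
G=\frac{g_D\,\delta\,e\,c_W}{M^2},\qquad \sigma_p=\frac{G^2\mu_p^2}{\pi}.
\tag{7}
$$

The same coupling controls $C_{\rm plasma}$. A fermion of energy $\omega$ scatters with $d\sigma/d\Omega=G^2Q^2\omega^2(1+\cos\theta)/8\pi^2$. The standard momentum-transfer rate (Eq. (6) of the second paper in Ref. [11]) becomes

$$
\gamma=\frac{62\pi^3}{189}\,\frac{G^2T^6}{m}\sum_fN_cQ^2 .
$$

Taking $\sum N_cQ^2=7$ and $g_*=90$, we find

$$
\frac\gamma H=\left(\frac{x_{kd}}{x}\right)^4,\qquad x_{kd}^4\simeq5.5\times10^{19}\,{\rm GeV}\times G^2m^3 .
\tag{8}
$$

At $m=40$ GeV, LZ excludes nucleon cross sections above $2.2\times10^{-48}\,{\rm cm^2}$ [3]. For a coupling to protons only this means $\sigma_p<1.3\times10^{-47}\,{\rm cm^2}$, and so $x_{kd}<26$. We will see that annihilation lasts until $x\sim10/\sqrt\epsilon\gtrsim300$. At this mass, the data themselves rule out kinetic equilibrium near the pole.

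We work in the weakly coupled domain

$$
\Gamma\ll\Delta,\qquad x_{kd}\lesssim10,\qquad B\lesssim0.9 .
\tag{9}
$$

### D. Indirect detection

Consider a halo with Maxwellian velocities of one-dimensional dispersion $u$. Equation (3) gives

$$
\langle\sigma v\rangle=I\,\mathcal P,\qquad \mathcal P=\frac{2\epsilon}{\sqrt\pi\,u^3}\,e^{-\epsilon/u^2}.
\tag{10}
$$

We use two Fermi-LAT results for self-conjugate dark matter:

- Dwarf galaxies exclude the canonical thermal cross section in quark channels for $m\lesssim100$ GeV [16]. We take $u=10$ km/s.
- The high-latitude Milky Way halo excludes it in the $b\bar b$ channel for $m\lesssim70$ GeV, with the fiducial foreground model of Ref. [17]. We take $u=155$ km/s.

We round the canonical value up to $3\times10^{-26}\,{\rm cm^3/s}$ and treat all quark spectra alike. Allowing a factor two for a Dirac particle, and another for the quark branching fraction, we require

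$$
\langle\sigma v\rangle<1.2\times10^{-25}\,{\rm cm^3/s}\qquad(10\le m\le70\ {\rm GeV})
\tag{11}
$$

in both systems.

## IV. Results

### A. Which particles survive?

As long as $r\ll1$, we may replace $\mathcal M_rf$ by $f$ and drop $C_{\rm self}$. A particle then annihilates only with partners that are almost at rest relative to it. The rate in its rest frame is $\kappa f$, so relativistic modes are included by time dilation. With $d\tau=\kappa\,(m/E)\,dt$, each mode obeys its own Riccati equation,

$$
\partial_\tau f=f_{eq}^2-f^2 .
\tag{12}
$$

Define the *seed* $S(\tau)=f(0)+\int_0^\tau f_{eq}^2\,d\tau'$, which is the occupation the mode would reach with no annihilation. For any $\tau_1\le\tau$,

$$
\frac1{1/S(\tau)+\tau}\;\le\; f(\tau)\;\le\;\frac1{1/S(\tau_1)+\tau-\tau_1}+S(\tau)-S(\tau_1).
\tag{13}
$$

To see this, call the left side $F$. It starts at $f(0)$ and satisfies $F'=f_{eq}^2/(1+\tau S)^2-F^2$, so it is a subsolution. The right side starts at $S(\tau_1)\ge f(\tau_1)$ and is a supersolution.

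Choose $\tau_1$ at a value of $x$ slightly above $\ln\Lambda$, after which the remaining source is negligible. For $x\gg\ln\Lambda$ the two sides of Eq. (13) agree and $\tau\simeq\kappa t$. Therefore

$$
f(y,t)\simeq\frac1{1/S(y)+\kappa t},
\tag{14}
$$

with $S$ now the final seed. The same algebra produces the density plateau in a dark matter spike [18]. Here it takes place in momentum space.

The seed depends on the early history, and we bracket it by two cases.

- If $\psi_0$ was fully thermalized while relativistic, $S\simeq e^{-y}$ in the tail.
- If it was produced only through the resonance, then

$$
S=8\epsilon\Lambda\int_0^\infty\frac{x^2\,e^{-2\sqrt{x^2+y^2}}}{\sqrt{x^2+y^2}}\,dx=4\epsilon\Lambda\,yK_1(2y).
$$

Equation (14) is flat, $f=1/\kappa t$, up to an edge whose width in $y$ is of order one. For a thermal seed it has exactly the Fermi–Dirac shape, although Pauli blocking plays no role.

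The local regime ends at $r\sim1$, where $\kappa t\sim\Lambda$. The edge is then at the momentum $y_F$ defined by $\Lambda S(y_F)=1$. The two seeds give

$$
\ln\Lambda+\tfrac12\ln\!\left(2\epsilon\sqrt{\pi y_F}\right)\;\lesssim\; y_F\;\lesssim\;\ln\Lambda .
\tag{15}
$$

We will find $\ln\Lambda\simeq23+\ln(m/100\,{\rm GeV})$. The surviving particles thus come from the far tail of the primordial distribution, because the slow ones have annihilated each other.

Scattering on the plasma before $x_{kd}$ pulls the tail towards $e^{-\sqrt{x_{kd}^2+y^2}}$. This places the edge within about $x_{kd}^2/2y_F\lesssim2.5$ of $\ln\Lambda$. The conditions $x\gg\ln\Lambda$ and $r\ll1$ overlap when $2\sqrt\epsilon\,\ln\Lambda\ll1$, which becomes marginal at $\epsilon\sim10^{-3}$.

### B. The late regime

For $r\gtrsim1$ the equation is nonlocal, but the source and $C_{\rm plasma}$ have switched off. We first take $B\ll1$, so that $C_{\rm self}$ can be dropped too. Put $\nu=2\Lambda y^2f$. Doing the angular average in Eq. (4) gives an equation with no parameter:

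$$
\partial_r\nu(y)=-\frac{\nu(y)}{2y}\,w\big([\,|y-r|,\,y+r\,]\big),\qquad w(J)\equiv\int_J\frac{\nu(z)}z\,dz .
\tag{16}
$$

If we start it at $r=0$ from $\nu=2\Lambda y^2S(y)$, it reproduces Eq. (14) for $r\ll1$. This fixes the matching.

Let $N(r)=\int\nu\,dy$, so that the number density of $\psi_0$ is $T^3N/2\pi^2\Lambda$. Let $N_0(P)$ be the initial integral of $\nu$ over $y\ge P$. We now prove that every non-negative solution of Eq. (16) with integrable initial data satisfies, for every $P>0$,

$$
\boxed{\;\frac P{16}\left[1-\Big(1+\frac{N_0(P)}{32P}\Big)^{-2}\right]\;\le\;N(\infty)\;\le\;6P+N_0(P).\;}
\tag{17}
$$

Throughout, $\nu(y)$ is non-increasing in $r$.

*Step 1: no shell stays crowded.* Let $J=[a,b]$ have length $\ell$, and suppose $\ell<r\le2a$. At all times $r'\in[\ell,r]$, any $y,z\in J$ obey $|y-z|\le r'\le y+z$ and so are partners. Hence $dw(J)/dr'\le-w(J)^2/2b$, which integrates to

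$$
w(J)\le\frac{2b}{r-\ell}\qquad\text{at time }r.
\tag{18}
$$

*Step 2: the upper bound.* Take $b=3a/2$ and $r=2a$. Then $w(J)\le2$, so $\int_J\nu\le2b$ from that time on. Cover $(0,P]$ by such intervals, with $b=P(2/3)^j$ for $j=0,1,\dots$. Their total content is at most $6P$. The region $y>P$ adds at most $N_0(P)$.

*Step 3: the edge cannot be emptied early.* For $r\le P/4$ define

$$
U(r)=\int_{y\ge P-2r}\nu\,dy,\qquad Z(r)=\exp\left[\frac2{P^2}\int_0^rU\,dr'\right].
$$

Fix $r_1<r$ and follow a mode $y\ge P-2r_1$. At a time $r'\in[r_1,r]$ its partners are of two kinds.

- Partners with $z\ge P-2r'$ contribute at most $2U(r')/P^2$ to its loss rate, because $y,z\ge P/2$.
- The others lie in $[P-2r_1-r',\,P-2r']$. This interval is empty for $r'>2r_1$. Otherwise it has length at most $r'$ and lies between $P/4$ and $y$. Applying Eq. (18) to each half gives $w\le8y/r'$, and so a loss rate of at most $4/r'$.

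The second kind reduces the mode by at most a factor $\exp\int_{r_1}^{2r_1}4\,dr'/r'=16$. Summing over modes, $U(r)Z(r)\ge U(r_1)Z(r_1)/16$, which is

$$
Z'(r)\ge Z'(r_1)/16 .
$$

Letting $r_1\to0$ gives $Z'\ge N_0(P)/8P^2$. Hence $Z(P/4)\ge Z_*\equiv1+N_0(P)/32P$. Integrating instead over $0<r_1<r$ gives $rZ'\ge(Z-1)/16$. At $r=P/4$ these two facts combine to

$$
N(P/4)\ge U(P/4)\ge N_*\equiv\frac P8\left(1-Z_*^{-1}\right).
$$

*Step 4: each pair crosses the resonance only once.* For given moduli $y$ and $z$, the distance $|\mathbf y-\mathbf z|$ has probability density $p_{yz}(r)=r/2yz$ on $[\,|y-z|,\,y+z\,]$. Integrating Eq. (16) over $y$ gives

$$
\frac{dN}{dr}=-\iint\nu(y)\,\nu(z)\,\frac{p_{yz}(r)}r\,dy\,dz .
\tag{19}
$$

Since $\nu$ does not increase and $p_{yz}$ integrates to one, we have $N(r_2)-N(\infty)\le N(r_2)^2/r_2$ for every $r_2$.

Either $N$ never falls below $N_*$, or by continuity it equals $N_*$ at some $r_2\ge P/4$. In both cases

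$$
N(\infty)\ge N_*-\frac{4N_*^2}P=\frac P{16}\left(1-Z_*^{-2}\right),
$$

which completes the proof of Eq. (17).

For either seed, $N_0(P)$ falls exponentially and is of order $y_F^2$ at $P=y_F$. Taking $P$ just below $y_F$ on the left of Eq. (17), and just above it on the right, we obtain

$$
N(\infty)=C\,y_F,\qquad \tfrac1{16}-o(1)\le C\le6+o(1)\qquad(y_F\to\infty).
\tag{20}
$$

### C. The relic abundance

The constants in Eq. (20) are generous. We now estimate $C$, with self-scattering included. This estimate is an approximation and not a bound.

For large $y_F$ the seed is effectively infinite inside a ball of radius $y_F$ and zero outside. The late equation, including $C_{\rm self}$, is invariant under a common rescaling of $y$ and $r$. We therefore expect $C$ to be a pure number, depending only on $B$.

Self-scattering conserves both $N$ and $\langle y^2\rangle$, so the following hold for any $B$:

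$$
\frac{d(1/N)}{dr}=\frac{p(r)}r,\qquad d\ln\langle y^2\rangle=\eta\;d\ln N .
\tag{21}
$$

Here $p(r)$ is the distribution of pair distances, and $1+\eta$ is the mean of $y^2$ among annihilating particles divided by $\langle y^2\rangle$.

If the shape is held fixed, the first equation gives

$$
\frac1{N(\infty)}=\left\langle\frac1{|\mathbf y-\mathbf y'|}\right\rangle ,
$$

which is a Coulomb energy in momentum space. It depends little on the shape. In units of $\langle y^2\rangle^{-1/2}$ it equals $0.93$ for a uniform ball, $0.98$ for a Gaussian and $1$ for a thin shell. The ball gives $C=5/6$. A thin shell at $y_F$ keeps its shape under Eq. (16) and gives exactly $C=1$.

The leading correction is the change in $\langle y^2\rangle$. We close Eq. (21) with a uniform ball of variable radius $\rho$, and set $q=r/2\rho$. The midpoints $\mathbf c$ of resonant pairs fill a lens of volume $\frac{2\pi}3(2-3q+q^3)\rho^3$. Over this lens,

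$$
\int(c^2+r^2/4)\,d^3c=2\pi\left(\tfrac25-q+\tfrac43q^2-q^3+\tfrac4{15}q^5\right)\rho^5 .
$$

It follows that

$$
\frac{p(r)}r=\frac{\zeta'(q)}{2\rho^2},\qquad \zeta=6q^2-6q^3+\tfrac65q^5,\qquad \eta=\frac{2q\,(2q^2+4q-3)}{3(2+q)} .
$$

Equation (21) becomes

$$
d(\rho/N)=\zeta'\,dq+(\rho/N+q\zeta')\,d\ln\rho,\qquad d\ln\rho=\tfrac12\eta\,d\ln N .
$$

To first order in $\eta$, we may set $\rho/N=\zeta$ in the correction and use $d\ln\rho=-(\eta\zeta'/2\zeta)\,dq$. Then

$$
\ln\frac{6C}5=\frac53\int_0^1\frac{(1-q)^2(3-4q-2q^2)}{5-5q+q^3}\left[1-\frac56(\zeta+q\zeta')\right]dq\simeq0.23-0.08 ,
$$

so that $C\simeq0.97$. We adopt $C=1$. The size of this correction, and the ambiguity of order one in $y_F$, suggest an uncertainty of 20–30%.

We now divide the number density by the entropy density and count antiparticles. With Eq. (5), this gives our main result:

$$
\boxed{\;\Omega h^2\simeq\frac{2.08\times10^9\ {\rm GeV}^{-1}}{\sqrt{g_*}\,M_{Pl}}\;\frac{C\,y_F}{\int\sigma v\,dv}\;}
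\tag{22}
$$

It is the textbook formula with $\langle\sigma v\rangle$ replaced by the area under the resonance, and the freeze-out parameter replaced by the edge of the plateau.

Annihilation ends at $r\sim y_F$, that is, at $T\sim m\sqrt\epsilon/10$. Suppose the number of degrees of freedom is $g_0$ when the seed is produced and $g_e$ at the end. Entropy conservation then gives $g_*=g_0^{2/3}g_e^{1/3}$ in Eq. (22). The observed abundance requires

$$
I=4.3\times10^{-26}\,\xi\ {\rm cm^3/s},\qquad \xi\equiv C\,\frac{y_F}{20}\sqrt{\frac{60}{g_*}} .
\tag{23}
$$

This gives $\Lambda\simeq10^{10}\,(m/100\,{\rm GeV})$, as anticipated. With Eq. (15), $\xi$ lies between about 0.8 and 1.3 for $\epsilon\ge10^{-6}$. It stays above 0.5 down to the thermalization limit, $\epsilon\sim10^{-10}$.

The earlier analytic results amount to replacing $Cy_F$ in Eq. (22) as follows.

| Distribution | Replacement for $Cy_F$ | $\Omega$ at fixed widths |
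|---|---|---|
| Maxwellian at the plasma temperature [7,8] | $1/(2\sqrt\epsilon)$ | $\epsilon^{1/2}$ |
| Maxwellian frozen at a chosen $x_d$ [10] | $\sqrt{\pi x_d}$ | $\epsilon$ |
| Maxwellian heated by annihilation (Eqs. (12) and (13) of [10]) | $\propto\epsilon^{-1/5}$ | $\epsilon^{4/5}$ |
| This work | $Cy_F$, from Eq. (15) | $\epsilon\ln(1/\epsilon)$ |

For $B\ll1$, the bound (20) alone excludes the first three laws as asymptotic behaviours.

As an example, take $m=100$ GeV and $\epsilon=10^{-6}$, where the smaller seed gives $y_F\simeq17.5$. The standard calculation overestimates the required $I$ by a factor of about 30, and $\sigma_p$ by about 800. A Maxwellian frozen at $x_d=20$ underestimates them by factors of about 2 and 5.

### D. Consequences on $\delta$, $g_D$ and $M_{Z_D}$

Since $\Gamma_{SM}=\Gamma_{\rm eff}/B$ and $\Gamma_D=\Gamma_{\rm eff}/(1-B)$, Eqs. (2), (3) and (7) give

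$$
\delta^2=\frac{m^2\epsilon I}{2\pi^2\alpha c_W^2RB},\qquad
g_D^2=\frac{4m^2\sqrt\epsilon\,I}{3\pi(1-B)},\qquad
\sigma_p=\frac{\mu_p^2\,\epsilon^{3/2}I^2}{6\pi^3R\,B(1-B)} .
\tag{24}
$$

On the pole, a change in $g_D$ therefore cannot be absorbed in a rescaling of $\delta$. Avoiding overproduction, whatever the value of $B$ in the domain (9), requires

$$
\begin{aligned}
\delta&\gtrsim6\times10^{-3}\,\sqrt\epsilon\;\frac m{100\,{\rm GeV}}\sqrt{\frac{8\xi}R},\\
g_D&\gtrsim4\times10^{-3}\,\epsilon^{1/4}\,\frac m{100\,{\rm GeV}}\sqrt\xi,\\
\sigma_p&\gtrsim1.2\times10^{-47}\,{\rm cm^2}\;\epsilon^{3/2}\,\frac{8\xi^2}R .
\end{aligned}
\tag{25}
$$

The last limit is reached at $B=1/2$.

These solutions are consistent with our assumptions. For $\xi=1$ and $R=8$ they have

$$
\frac{\Gamma}{\Delta}\simeq\frac{1.2\times10^{-6}}{B(1-B)}\left(\frac m{100\,{\rm GeV}}\right)^2,\qquad
x_{kd}\simeq\frac{1.1\,(m\sqrt\epsilon/{\rm GeV})^{3/4}}{[B(1-B)]^{1/4}} .
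$$

At $B=1/2$, the domain (9) covers all $m\sqrt\epsilon\lesssim12$ GeV. At $m=100$ GeV and $\epsilon=10^{-6}$ it extends down to $B\sim10^{-6}$, so the regime $B\ll1$ of Eq. (17) spans many decades.

The limits (25) vanish as $\epsilon\to0$, but indirect detection closes this route. The required area $I$ hardly changes with $\epsilon$, and for small $\epsilon$ it sits at the velocities found in halos. Equation (10) gives:

- $\mathcal P>70$ in dwarf galaxies for $10^{-11}\le\epsilon\le9\times10^{-9}$;
- $\mathcal P>70$ in the Milky Way for $9\times10^{-9}\le\epsilon\le10^{-6}$.

With $\xi>0.5$, the signal in one of the two systems exceeds $1.5\times10^{-24}\,{\rm cm^3/s}$. This is more than ten times the limit (11). Smaller detunings do not give a thermal relic.

Within the domain (9), thermal $\psi_0$ making up all of the dark matter, with $10\le m\le70$ GeV, must therefore have

$$
\epsilon>10^{-6},\qquad
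\delta\gtrsim6\times10^{-6}\,\frac m{100\,{\rm GeV}}\sqrt{\frac8R},\qquad
g_D\gtrsim10^{-4}\,\frac m{100\,{\rm GeV}},\qquad
\sigma_p\gtrsim10^{-56}\,\frac8R\ {\rm cm^2}.
\tag{26}
$$

Reference [10] reached a similar limit on the detuning for leptonic channels, with a Maxwellian distribution. Equation (26) does not rely on that assumption. Galaxy clusters probe up to $\epsilon\sim10^{-4}$ [10] and could strengthen it.

Further from the centre, the line survives. Take $m=100$ GeV, $\epsilon=4\times10^{-4}$ and $B=1/2$. Equation (24) gives $\delta\simeq2\times10^{-4}$, $g_D\simeq8\times10^{-4}$ and $\sigma_p\simeq10^{-52}\,{\rm cm^2}$, with $x_{kd}\simeq3$. The resonance is out of reach of halo velocities. The cross section at rest is $I\,\Gamma/(2\pi\sqrt\epsilon\,\Delta)\simeq2\times10^{-30}\,{\rm cm^3/s}$. No planned xenon detector can test such a point.

## V. Conclusion and Summary

We have obtained the relic density on the pole line of the kinetic mixing model without assuming a Maxwellian distribution. Annihilation first acts on each momentum separately and builds a plateau. It then stops when the resonant distance in momentum space outgrows that plateau. The abundance is set by the area under the resonance and by the edge $y_F\simeq20$, as in Eq. (22).

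The inequalities (13) and (17) are exact for the early and late equations. The matching between the two is an expansion in $\sqrt\epsilon\,\ln\Lambda$. The value $C\simeq1$, and its use at $B$ of order one, rest on a two-moment approximation that we have not compared with a numerical solution. We have not treated broad resonances, late kinetic decoupling or $B\to1$.

Earlier scans bounded the kinetic mixing from above and drove the model onto the pole. In the weakly coupled part of that region, the mixing, the dark coupling and the direct detection rate have the lower limits (25). Gamma-ray data exclude the centre of the line for masses between 10 and 70 GeV.

## References

[1] B. Holdom, Phys. Lett. B 166 (1986) 196.

[2] Y. Mambrini, arXiv:1104.4799.

[3] LZ Collaboration, arXiv:2410.17036.

[4] D. Alonso-González, D. Cerdeño, P. Foldenauer and J. M. No, arXiv:2507.11376.

[5] M. Di Mauro and B. Xie, arXiv:2510.08677.

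[6] B. Li and Y.-F. Zhou, arXiv:1503.08281.

[7] K. Griest and D. Seckel, Phys. Rev. D 43 (1991) 3191; P. Gondolo and G. Gelmini, Nucl. Phys. B 360 (1991) 145.

[8] M. Ibe, H. Murayama and T. T. Yanagida, arXiv:0812.0072; J. L. Feng and J. Smolinsky, arXiv:1707.03835.

[9] X.-J. Bi, P.-F. Yin and Q. Yuan, arXiv:1106.6027; M. Duch and B. Grzadkowski, arXiv:1705.10777; N. Brahma, S. Heeba and K. Schutz, arXiv:2308.01960.

[10] G. Bélanger, S. Chakraborti, C. Delaunay and M. Jomain, arXiv:2503.08897.

[11] T. Binder, T. Bringmann, M. Gustafsson and A. Hryczuk, arXiv:1706.07433 and arXiv:2103.01944.

[12] K. Ala-Mattinen and K. Kainulainen, arXiv:1912.02870; A. Hryczuk and M. Laletin, arXiv:2204.07078; G. Arcadi, M. Benaco, M. Di Mauro, S. Nurmi and K. Tuominen, arXiv:2611.28230.

[13] E. J. Chun, J.-C. Park and S. Scopel, arXiv:1011.3300.

[14] A. Hook, E. Izaguirre and J. G. Wacker, arXiv:1006.0973.

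[15] Planck Collaboration, arXiv:1807.06209.

[16] Fermi-LAT Collaboration, Phys. Rev. Lett. 115 (2015) 231301.

[17] L. J. Chang, M. Lisanti and S. Mishra-Sharma, arXiv:1804.04132.

[18] P. Gondolo and J. Silk, Phys. Rev. Lett. 83 (1999) 1719.
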